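\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathbb U}
\newcommand{\B}{\mathbb B}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\newcommand{\na}{\nabla}
\newcommand{\pt}{\partial_t}
\newcommand{\eps}{\epsilon}
\newcommand{\e}{\mathsf e}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\avv}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\dv}{div}

\title[]{The Ideal Limit of 2D Inertial Magnetohydrodynamics at Arbitrary Magnetic Prandtl Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study planar inertial magnetohydrodynamics with independent viscosity and resistivity, for arbitrary data in the Yudovich class $L^1(\R^2)\cap L^\infty(\R^2)$. We prove that the ideal limit holds in $L^2$ with no relation between the two coefficients, in $L^p$ for $1\le p\le2$ when they are comparable, and in every $L^p$ with $p<\infty$ when they are equal. We show that $p=2$ is the only exponent for which no relation is needed. For the physical, right-handed equations, we prove that the limit fails for every $p>2$ at every fixed magnetic Prandtl number other than one.
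\end{abstract}
\maketitle

\section{Introduction}
In a hot plasma, collisions are too rare to account for the speed at which magnetic field lines reconnect. Two-fluid models attribute the effect to the inertia of the electrons \cite{cafaro}. These models have no dissipation, so one wants to know whether their solutions are recovered when a small viscosity $\nu$ and a small resistivity $\eta$ are added and then removed. In the plane, the dissipative equations are
\begin{equation}\label{orig}
\left\{\begin{aligned}
\pt F+\{\psi,F\}+\{\phi,\omega\}&=\eta\Delta F,\\
\pt\omega+\{\psi,\omega\}+\{\phi,F\}&=\nu\Delta\omega,
\end{aligned}\right.
\qquad \Delta\psi=\omega,\qquad (1-\Delta)\phi=\varsigma F.
\end{equation}
Here $\{f,g\}=\na^\perp f\cdot\na g$, $\omega$ is the vorticity and $F$ is the magnetic canonical momentum. The sign $\varsigma=1$ gives the \emph{right-handed} system of the physics literature, and $\varsigma=-1$ gives the \emph{left-handed} system. The ratio $\nu/\eta$ is the magnetic Prandtl number.

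Constantin and Hu \cite{chu} proved that the ideal equations have unique global solutions in the Yudovich class, and obtained an ideal limit for smooth solutions. Boubendir, Constantin, Grayer and Hu \cite[Theorem 1]{bcgh} proved the limit in $L^p$, $1\le p<\infty$, for compactly supported Yudovich data and $\nu=\eta$. They also allow a separate diffusivity for each of the scalars $F\pm\omega$. In all these cases the scalars obey a maximum principle. So does the vorticity of a single fluid, for which strong convergence was proved in \cite{cde}, \cite{ccs}, \cite{nsw}. When $\nu\ne\eta$, each of $F\pm\omega$ is forced by the Laplacian of the other, and the maximum principle is lost.

In this paper we determine the exponents for which the limit survives. Section \ref{sec:limit} removes the support assumption from the theorem of \cite{bcgh}. It proves convergence in $L^2$ for arbitrary $\nu,\eta\to0$, and in $L^p$, $1\le p\le2$, for comparable $\nu$ and $\eta$.

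Section \ref{sec:fail} shows that these ranges are sharp. If $\nu/\eta$ is unrestricted, the limit fails for every $p\ne2$, for both systems. For the right-handed system with $\nu/\eta$ fixed and $1\le p<\infty$, we obtain the following classification:
\[
\text{the ideal limit holds in $L^p$ for all Yudovich data and all times}
\iff p\le2\ \text{ or }\ \nu=\eta .
\]
We do not decide the case of the left-handed system with $p>2$ and fixed $\nu/\eta\neq1$.

The counterexamples oscillate at the dissipative scale. There, a weak magnetic field shifts one scalar relative to the other and acts as a control. In Section \ref{sec:transfer} we show that any such control can be generated by the initial data. In Section \ref{sec:growth} we find controls that produce growth.

\section{The active scalar system}
We use the variables of \cite{chu}, $\sigma_\pm=F\pm\omega$ and $\sigma=(\sigma_+,\sigma_-)$, and we set
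\[
a=\frac{\eta+\nu}2,\qquad \kappa=\frac{\eta-\nu}{\eta+\nu}\in(-1,1).
\]
Then \eqref{orig} becomes
\begin{equation}\label{visc}
\pt\sigma_\pm+\V_\pm(\sigma)\cdot\na\sigma_\pm=a\Delta(\sigma_\pm+\kappa\sigma_\mp),
\qquad \V_\pm(\sigma)=\U\omega\pm\B F,
\end{equation}
where $\U=\na^\perp\Delta^{-1}$ and $\B=\varsigma\na^\perp(1-\Delta)^{-1}$. The Calder\'on--Zygmund and Hardy--Littlewood--Sobolev inequalities give
\begin{equation}\label{CZ}
\|\na\V_\pm(\sigma)\|_q\le C_q\|\sigma\|_q\quad(1<q<\infty),\qquad
\|\V_\pm(\sigma)\|_4\le C\|\sigma\|_{4/3}.
\end{equation}
At small scales $\B$ is close to $-\varsigma\U$. This gives the unscreened velocities
\[
\W_\pm(\sigma)=\mp\U\sigma_\mp\ \text{ (right-handed)},\qquad
\W_\pm(\sigma)=\pm\U\sigma_\pm\ \text{ (left-handed)}.
\]
Let $\mathbb Y=L^1(\R^2)\cap L^\infty(\R^2)$. By \cite[Theorem 3]{chu}, for each datum $\tau\in\mathbb Y^2$ the system \eqref{visc} with $a=0$ has exactly one weak solution in $L^\infty(0,T;\mathbb Y^2)$. We call it the Yudovich solution.

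\section{The ideal limit with independent viscosity and resistivity}\label{sec:limit}
We first record the bounds that take the place of the maximum principle.

\begin{prop}\label{prel}
Let $a>0$, $|\kappa|\le\kappa_0<1$ and $\tau\in L^1\cap L^2$. Then \eqref{visc} has a unique global mild solution, continuous with values in $L^1\cap L^2$. It is smooth for $t>0$, depends continuously on $\tau$, and obeys
\begin{gather}
\|\sigma(t)\|_2^2+2a(1-|\kappa|)\int_0^t\|\na\sigma\|_2^2\le\|\tau\|_2^2,\label{L2}\\
\|\sigma(t)\|_1\le C(\kappa_0)\big(\|\tau\|_1+t\|\tau\|_2^2\big).\label{L1}
\end{gather}
\end{prop}

\begin{thm}\label{thm:conv}
Consider either system. Let $\sigma$ be the Yudovich solution with datum $\tau\in\mathbb Y^2$. Let $\sigma^n$ solve \eqref{visc} with positive $\nu_n,\eta_n\to0$ and data $\tau^n\to\tau$ in $L^1\cap L^2$. Then, for every $T>0$,
\[
\lim_{n\to\infty}\ \sup_{t\in[0,T]}\|\sigma^n(t)-\sigma(t)\|_p=0
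\]
in each of the following cases:
\begin{enumerate}
\item[(a)] $p=2$;
\item[(b)] $1\le p\le2$, and $\nu_n/\eta_n$ stays in a compact subset of $(0,\infty)$;
\item[(c)] $2<p<\infty$, $\nu_n=\eta_n$, and $\tau^n\to\tau$ in $L^p$.
\end{enumerate}
\end{thm}

\begin{rem}
The hypotheses of \cite[Theorem 1]{bcgh} imply convergence of the data in $L^1\cap L^2\cap L^p$. That theorem is therefore contained in (b) and (c).
\end{rem}

For (a) we identify the weak limit by renormalization and then compare norms. For one fluid this strategy is described in \cite[Remark 2]{cde} and \cite{nsw}. Part (b) rests on the following linear estimate, which we also use in the counterexamples.

\subsection{A linear estimate}
\begin{lemma}\label{lem:lin}
On $\R^2$ or on a torus, let $V_\pm$ be divergence free, and let $M_\pm(t)$ be convolutions with probability measures. Let $f\in C([0,T];L^q)$, $1\le q<\infty$, be a spatially smooth solution of
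\[
\pt f_\pm+V_\pm\cdot\na f_\pm=a\Delta(f_\pm+\kappa M_\pm f_\mp)+g_\pm,\qquad |\kappa|\le\kappa_0<1.
\]
If $1/q=1/q_1+1/q_2$, then
\[
\|f(T)\|_q\le C(\kappa_0)\Big(\|f(0)\|_q+\int_0^T\big(\|\na V\|_{q_1}\|f\|_{q_2}+\|g\|_q\big)dt\Big).
\]
\end{lemma}

\begin{proof}
Let $p_n(x)=x^ne^{-x}/n!$, and let $k_n$ be the kernel of the multiplier $p_n(|\xi|^2)$. Put $c_n=\|k_n\|_1+\||x|\na k_n\|_1$. Since $\sum z^np_n(x)=e^{-(1-z)x}$, the series $\sum z^nk_n$ is the heat kernel at time $1-z$. This is holomorphic in $|z|<1$ with values in the Schwartz class. Cauchy's estimates give $\sum(n+1)\kappa_0^nc_n<\infty$.

Let $P_n(t)$ be the multiplier $p_n(a(T-t)|\xi|^2)$. Then
\[
\pt P_n+a\Delta P_n=-\frac n{T-t}P_n,\qquad a\Delta P_n=-\frac{n+1}{T-t}P_{n+1},
\]
and therefore
\[
(\pt+V_\pm\cdot\na)P_nf_\pm=-\frac{nP_nf_\pm+\kappa(n+1)M_\pm P_{n+1}f_\mp}{T-t}
+[V_\pm\cdot\na,P_n]f_\pm+P_ng_\pm .
\]
If $k$ is the kernel of $P_n$, the commutator equals
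\[
\int\na k(z)\cdot\big(V_\pm(x)-V_\pm(x-z)\big)f_\pm(x-z)\,dz.
\]
Its $L^q$ norm is at most $c_n\|\na V\|_{q_1}\|f\|_{q_2}$, because $c_n$ is invariant under dilations of the multiplier. Hence $y_n=\|P_nf_+\|_q+\|P_nf_-\|_q$ obeys
\[
y_n'\le\frac{-ny_n+\kappa_0(n+1)y_{n+1}}{T-t}+2c_n\big(\|\na V\|_{q_1}\|f\|_{q_2}+\|g\|_q\big).
\]
We multiply by $\kappa_0^n$, integrate up to a time $t<T$, and sum over $n\ge0$. The terms containing $(T-t)^{-1}$ cancel. We conclude using $y_n(0)\le2c_n\|f(0)\|_q$ and $P_0(t)f(t)\to f(T)$ as $t\to T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prel}]
By \eqref{CZ}, the bilinear map $(\sigma,\sigma')\mapsto\V_\pm(\sigma)\sigma'_\pm$ is bounded from $L^1\cap L^2$ to $L^1\cap L^{4/3}$. The operator $\na e^{t\Delta}$ maps the latter space to the former with norm at most $C(t^{-1/2}+t^{-3/4})$. Duhamel's formula for $F$ and $\omega$ then gives local well-posedness, and smoothness follows by the usual bootstrap. Multiplying \eqref{visc} by $\sigma_\pm$ gives \eqref{L2}. Lemma \ref{lem:lin} with $q=1$ and $q_1=q_2=2$ gives \eqref{L1}. These two bounds make the solution global.
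\end{proof}

\subsection{Proof of Theorem \ref{thm:conv}}
All constants below are independent of $n$.

\smallskip\noindent\textbf{Step 1: The velocities are bounded in $L^4$.}
By \eqref{L2}, $B=\B F^n$ is bounded in $H^1\subset L^4$. The field $u=\U\omega^n$ solves
\[
\pt u+\mathbb P\dv(u\otimes u-\varsigma B\otimes B)=\nu_n\Delta u,
\]
where $\mathbb P$ is the Leray projector. Thus $w=u-u(0)$ has $\pt w\in H^{-1}$ and $\|\na w\|_2\le C$, so $w\in H^1$. We have $\|u(0)\|_4\le C$ and $\|w\|_4^2\le C\|w\|_2\|\na w\|_2$. It follows that
\[
\frac12\frac d{dt}\|w\|_2^2\le\big(\|u\|_4^2+\|B\|_4^2+\nu_n\|\na u\|_2\big)\|\na w\|_2\le C(1+\|w\|_2).
\]
So $u$ is bounded in $L^\infty(0,T;L^4)$, whatever the ratio $\nu_n/\eta_n$.

\smallskip\noindent\textbf{Step 2: Proof of (a).}
The derivatives $\pt\sigma^n$ and $\pt u$ are bounded in $H^{-2}$. Along a subsequence, $\sigma^n\to\bar\sigma$ weakly in $L^2$ and $\V_\pm(\sigma^n)\to\bar u\pm\B\bar F$ in $L^2_{loc}$, both uniformly in time. The field $\bar u$ is divergence free, is bounded in $L^4$, and has curl $\bar\omega$. The scalars $\bar\sigma_\pm$ solve the transport equations with these velocities and with data $\tau_\pm$.

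We use the following consequence of \cite[Section II]{dl}. Suppose that $V\in L^\infty_tL^4$ is divergence free and $\na V\in L^\infty_tL^2$. Then every weak solution in $L^\infty_tL^2$ of the transport equation is continuous in $L^2$ and conserves all Lebesgue norms. Hence $\bar\sigma\in L^\infty(0,T;\mathbb Y^2)$. The field $\bar u-\U\bar\omega$ is harmonic and in $L^4$, so it vanishes. By uniqueness, $\bar\sigma=\sigma$, and the whole sequence converges weakly.

If $t_n\to t$, then $\sigma^n(t_n)\rightharpoonup\sigma(t)$. Moreover $\limsup\|\sigma^n(t_n)\|_2\le\|\tau\|_2=\|\sigma(t)\|_2$ by \eqref{L2}. So $\sigma^n(t_n)\to\sigma(t)$ strongly, which proves (a).

\smallskip\noindent\textbf{Step 3: Proof of (b) and (c).}
Let $\chi_R=\chi(\cdot/R)$, $R\geq1$, where $\chi$ is smooth, vanishes on $B_1$ and equals $1$ outside $B_2$. Lemma \ref{lem:lin} applies to $\chi_R\sigma^n$, with
\[
g_\pm=\sigma_\pm^n\V_\pm(\sigma^n)\cdot\na\chi_R
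-a_n(2\na\chi_R\cdot\na+\Delta\chi_R)(\sigma^n_\pm+\kappa_n\sigma^n_\mp).
\]
In case (b), \eqref{CZ}--\eqref{L1} and $\|\na\chi_R\|_2=C$ give $\int_0^T\|g\|_1\le C(R^{-1}+\sqrt{a_n})$. Using (a), we obtain
\[
\limsup_n\sup_{t\le T}\|\chi_R\sigma^n\|_1\le C\Big(\|\chi_R\tau\|_1+\int_0^T\|\chi_R\sigma\|_2\,dt+R^{-1}\Big).
\]
The right side tends to zero as $R\to\infty$. Together with (a), this gives convergence in $L^1$, and (b) follows by interpolation.

In case (c), the linear propagator with velocities $\V_\pm(\sigma^n)$ contracts the $L^q$ norm of each component. The image of $\tau^n-\tau$ thus tends to zero in $L^2\cap L^p$. The image of $\tau$ is bounded in $L^\infty$ and tends to $\sigma$ in $L^2$, hence in $L^p$. \qed

\section{Failure of the ideal limit}\label{sec:fail}
Yudovich solutions conserve all $L^p$ norms. The next two theorems therefore show that the restrictions on $\nu_n/\eta_n$ in Theorem \ref{thm:conv} are needed.

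\begin{thm}\label{thm:fixed}
Consider the right-handed system with a fixed ratio $\nu/\eta\ne1$. There is a constant $K$, depending only on this ratio, such that the following hold for every $T>0$.
\begin{enumerate}
\item[(i)] There are data $\tau^\nu\in C_c^\infty$, with $\|\tau^\nu\|_\infty\le K/T$ and with supports shrinking to a point, such that $\lim_{\nu\to0}\|\sigma^\nu(T)\|_p=\infty$ for every $p>2$.
\item[(ii)] There are $\tau\in\mathbb Y^2$, with $\|\tau\|_\infty\le K/T$, and $\nu_n\to0$ such that the solutions with datum $\tau$ obey $\|\sigma^n(T)\|_p\to\infty$ for every $p>2$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:free}
Consider either system. Let $1\le p<\infty$, $p\ne2$, and $T>0$. There are $\tau\in\mathbb Y^2$, with $\|\tau\|_1+\|\tau\|_\infty\le1$, and $\nu_n,\eta_n\to0$ such that the solutions with datum $\tau$ obey $\|\sigma^n(T)\|_p\to\infty$. One may require either $\nu_n/\eta_n\to0$ or $\nu_n/\eta_n\to\infty$.
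\end{thm}

\subsection{Profiles}
Let $\T_N=(\R/2\pi N\Z)^2$ and $\T=\T_1$. We consider functions of a fast variable $y\in\T$ and a slow variable $Y\in\R/P\Z$, with $P>0$ arbitrary. We write $\av\cdot$ for the average in $y$ and $\avv\cdot$ for the average in both variables.

A control consists of a piecewise continuous real function $s(t)$ and a piecewise constant family $\mu_t$ of even probability measures on $\T$. It defines the operators
\[
M_\pm G(Y,y)=\int G(Y\pm s(t),y\pm z)\,d\mu_t(z).
\]
A \emph{profile} is a solution, for some control, of
\begin{equation}\label{prof}
\pt S_\pm+W_\pm\cdot\na_yS_\pm=\Delta_y(S_\pm+\kappa M_\pm S_\mp),\qquad
W_\pm=\begin{cases}\mp\U M_\pm S_\mp,&\varsigma=1,\\ \pm\U S_\pm,&\varsigma=-1,\end{cases}
\end{equation}
that is smooth in $(Y,y)$ uniformly in time, and is even and of mean zero in $y$. Here $\U$ acts in $y$. Both theorems follow from the next three propositions.

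\begin{prop}\label{prop:transfer}
Let $|\kappa|<1$, let $S\neq0$ be a profile on $[0,T]$, and let $1\le p<\infty$ and $\rho>0$. For every sufficiently small $a>0$ there is $\tau\in C_c^\infty(B_{3\rho})$ such that
\[
\|\tau\|_\infty\le2\|S(0)\|_\infty,\qquad \|\tau\|_1\le4\rho^2\avv{|S(0)|},\qquad
\int_{B_\rho}|\sigma(T)|^p\ge\rho^2\avv{|S(T)|^p},
\]
where $\sigma$ solves \eqref{visc} with datum $\tau$.
\end{prop}

\begin{prop}\label{prop:linear}
Let $p\in[1,\infty)\setminus\{2\}$ and $T,\Theta>0$. If $1-|\kappa|>0$ is small enough, both systems have a profile with $\|S(0)\|_\infty\le1/4$ and $\avv{|S(T)|^p}\ge\Theta\avv{|S(0)|}>0$.
\end{prop}

\begin{prop}\label{prop:cascade}
Let $\varsigma=1$ and $0<|\kappa|<1$. There are $A_0,T_*>0$, depending only on $\kappa$, such that for all $p>2$ and $\Theta>0$ there is a profile with $\|S(0)\|_\infty\le2A_0$ and $\avv{|S(T_*)|^p}\ge\Theta$.
\end{prop}

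\subsection{Proof of Theorems \ref{thm:fixed} and \ref{thm:free}}
In Theorem \ref{thm:fixed} we take $K=4A_0T_*$. The scaling $\sigma\mapsto c\sigma(ct,x)$, $a\mapsto ca$ allows us to assume $T=T_*$. Let $p_n=2+1/n$ and $0<\rho_n\le1/(2n)$. By Propositions \ref{prop:transfer} and \ref{prop:cascade}, there are $a_n\downarrow0$ with the following property. For each $a\le a_n$, some datum in $C_c^\infty(B_{3\rho_n})$ bounded by $4A_0$ gives
\begin{equation}\label{big}
\|\sigma(T)\|_{L^{p_n}(B_{\rho_n})}>n.
\end{equation}
We use these data for $a_{n+1}<a\le a_n$. Since $|B_{\rho_n}|\le1$, H\"older's inequality proves (i). The radii $\rho_n$ are at our disposal, so the $L^1$ norm of the $n$th datum can be made as small as we wish.

In the setting of Theorem \ref{thm:free} we also obtain \eqref{big}, with $p_n=p$, from a datum bounded by $1/2$ whose $L^1$ norm is at most any prescribed $\zeta>0$. Indeed, apply Proposition \ref{prop:linear} with $\Theta>4n^p/\zeta$, and choose $\rho_n$ by $4\rho_n^2\avv{|S(0)|}=\zeta$. We may take $a_n<1/n$, and $\kappa_n$ within $1/n$ of a prescribed endpoint $\pm1$.

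It remains to combine such data $\tau_n$, with parameters $(a_n,\kappa_n)$, into one datum $\tau=\sum\tau_n(\cdot-x_n)$. Fix $a$ and $\kappa$, and let $\sigma',\sigma''$ be two solutions. If one is translated to infinity, the products $\V_\pm(\sigma')\sigma''_\pm$ and $\V_\pm(\sigma'')\sigma'_\pm$ tend to zero in $C([0,T];L^1\cap L^{4/3})$. By the Duhamel estimates in Proposition \ref{prel}, the solution starting from the sum of the data then differs from $\sigma'+\sigma''$ by $o(1)$ in $L^1\cap L^2$.

The norm in \eqref{big} is lower semicontinuous under $L^2$ convergence. So, if $|x_n|$ is large, the $n$th partial sum gives \eqref{big} on the translated ball, for the parameters $(a_n,\kappa_n)$. By continuous dependence, this inequality persists if the later terms are small enough in $L^1\cap L^2$. We choose the terms inductively, with disjoint supports and with $\sum\|\tau_n\|_1\le1/2$. This proves Theorem \ref{thm:fixed}(ii) and Theorem \ref{thm:free}. \qed

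\section{From profiles to solutions}\label{sec:transfer}
In this section we prove Proposition \ref{prop:transfer}.

\subsection{Stability and two-scale approximation}
We work on $\R^2$ or on $\T_N$, $N\ge1$. Let $\mathcal V_\pm(t)$ be Fourier multipliers that act on pairs and have divergence-free range. With $M_\pm$ as in Lemma \ref{lem:lin}, put
\[
\mathcal N(\sigma)_\pm=\pt\sigma_\pm+\dv(\sigma_\pm\mathcal V_\pm\sigma)-\Delta(\sigma_\pm+\kappa M_\pm\sigma_\mp).
\]

\begin{lemma}\label{lem:stab}
Let $2<q<\infty$. Suppose that $\sigma$ and $\tilde\sigma$ are spatially smooth, have the same datum, and satisfy $\mathcal N(\sigma)=0$ and $\mathcal N(\tilde\sigma)=\dv R$. Suppose also that, on $[0,T]$,
\[
\|\na\mathcal V_\pm\|_{L^q\to L^q}+\|\tilde\sigma\|_{W^{2,\infty}}+\|\na\mathcal V_\pm\tilde\sigma\|_\infty\le K,
\qquad \|R\|_{W^{2,q}}\le\zeta.
\]
There is $C=C(K,q,\kappa,T)$ such that $\zeta\le1/C$ implies $\|\sigma-\tilde\sigma\|_\infty\le C\zeta$ on $[0,T]$.
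\end{lemma}

\begin{proof}
Set $h=\sigma-\tilde\sigma$, $V_\pm=\mathcal V_\pm\sigma$ and $v_\pm=\mathcal V_\pm h$. Then
\[
\pt h_\pm+V_\pm\cdot\na h_\pm-\Delta(h_\pm+\kappa M_\pm h_\mp)=-\dv(v_\pm\tilde\sigma_\pm+R_\pm).
\]
Let the vector fields $z_\pm$ solve the linear problem
\[
\pt z_\pm+V_\pm\cdot\na z_\pm-\Delta(z_\pm+\kappa M_\pm z_\mp)=z_\pm\cdot\na V_\pm-v_\pm\tilde\sigma_\pm-R_\pm,\qquad z(0)=0.
\]
Taking the divergence shows that $h=\dv z$. Let $X=\|z\|_q+\|h\|_{W^{1,q}}$. Since $\mathcal V_\pm$ commutes with derivatives, $\|v\|_{W^{2,q}}\le CX$. Hence $\|\na V\|_\infty\le K+CX$.

Each of $z$, $h$ and $\na h$ solves the system of Lemma \ref{lem:lin} with $\|g\|_q\le C(X+X^2+\zeta)$. That lemma, with $q_1=\infty$, gives $X(t)\le C\int_0^t(X+X^2+\zeta)$. Gr\"onwall's inequality and the embedding $W^{1,q}\subset L^\infty$ finish the proof.
\end{proof}

For a smooth function $G(t,x,y)$ that is periodic in $y$, we write $[G](t,y)=G(t,\eps y,y)$. In this section, $O(\eps)$ denotes a function bounded by $C\eps$ together with its spatial derivatives up to order three.

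Suppose that $\pt S+\dv_y(WS)=\Delta_yG$ and $\av S=0$, and set $\Psi=\Delta_y^{-1}S$. The field $\pt\na_y\Psi+WS-\na_yG$ is divergence free in $y$. It therefore equals $\av{WS}+\na_y^\perp\Pi$ for a smooth $\Pi$ of mean zero. Since $[\na_y^\perp\Pi]=\na^\perp[\Pi]+O(\eps)$, we obtain
\begin{equation}\label{two}
\pt\Delta[\Psi]+\dv(\tilde W\tilde S)-\Delta\tilde G=\dv\big([\av{WS}]+O(\eps)\big)
\end{equation}
whenever $\tilde W,\tilde S,\tilde G$ differ from $[W],[S],[G]$ by $O(\eps)$.

\subsection{Reduction to a uniform magnetic field}\label{sec:uniform}
Consider \eqref{prof} for mean-zero functions of $y\in\T_N$ alone, with arbitrary probability measures $\mu_t$ on $\T_N$. We call this the \emph{periodic problem}. It obeys \eqref{L2} with $a=1$. The product estimate $\|W_\pm S_\pm\|_{H^k}\le C\|S\|_{H^1}\|S\|_{H^k}$ gives
\begin{equation}\label{Hk}
\frac d{dt}\|S\|_{H^k}^2\le C(k,N,\kappa)\|S\|_{H^1}^2\|S\|_{H^k}^2.
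\end{equation}
So smooth data have unique global solutions, with $H^k$ bounds independent of $\mu_t$.

\smallskip\noindent\textbf{Step 1: Removing the slow variable.}
Let $S$ be the given profile. Put $\eps=P/(2\pi N)$ and substitute $Y=\eps y_2$. On $\T_N$ we use the law of
\[
z+\big(0,\,2\pi\lfloor s(t)/(2\pi\eps)\rfloor\big),\qquad\text{where $z\in[0,2\pi)^2$ has law $\mu_t$}.
\]
The corresponding operators send $[G]$ to $[M_\pm G]+O(\eps)$. Take $\tilde\sigma=\Delta[\Psi]$ with $\Psi=\Delta_y^{-1}S$, so that $\U\tilde\sigma_\pm=\na^\perp[\Psi_\pm]$. Because $S$ is even in $y$ and $W$ is odd, $\av{W_\pm S_\pm}=0$. By \eqref{two}, the residual is $\dv R$ with $\|R\|_{W^{2,4}(\T_N)}\le C\eps N^{1/2}\to0$. Lemma \ref{lem:stab} shows that the periodic problem has a solution uniformly close to $[S]$ when $N$ is large. We fix such an $N$.

\smallskip\noindent\textbf{Step 2: Replacing measures by translations.}
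Let $\mu_t$ now denote the measures on $\T_N$. There are smooth paths $h_n$, vanishing at $0$ and $T$, such that $\delta_{2h_n(t)}\,dt\rightharpoonup\mu_t\,dt$ on $[0,T]\times\T_N$. To construct them, approximate the average of $\mu_t$ over each short time interval by an atomic measure. Then visit its atoms for times proportional to their masses.

By \eqref{Hk}, the corresponding solutions with the same datum are bounded and uniformly Lipschitz in time in every $H^k$. Each limit point solves the problem with $\mu_t$. So they converge uniformly to the solution of Step 1. For $\mu_t=\delta_{2h(t)}$, the translated functions $S_\pm(t,y\mp h(t))$ solve
\begin{equation}\label{cell}
\pt S_\pm+\big(\W_\pm(S)\pm\beta(t)\big)\cdot\na S_\pm=\Delta(S_\pm+\kappa S_\mp)\qquad\text{on }\T_N,
\end{equation}
with $\beta=h'$.

We have thus found a smooth $\beta^*$ and a mean-zero solution $S^*$ of \eqref{cell} for which $\|S^*(0)\|_\infty$, $\av{|S^*(0)|}$ and $\av{|S^*(T)|^p}$ are arbitrarily close to the corresponding quantities for the profile. For the rest of this section, $\av\cdot$ is the average over $\T_N$.

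\subsection{Generating the magnetic field}
Let $\omega^0$ be smooth and radial, with integral $2\pi$ and compact support in $\{\rho<|x|<2\rho\}$. Its velocity is $u^0=\Gamma(r)x^\perp$, where $\Gamma=0$ for $r<\rho$ and $\Gamma=r^{-2}$ for $r>2\rho$. Linearizing the ideal equation for $F$ at this steady vortex gives the operator
\[
\mathcal Lf=-\dv(fu^0+\omega^0\B f).
\]
It preserves $C_c^\infty(\mathcal A)$, where $\mathcal A=\{\rho<|x|<3\rho\}$. Let $I_m,K_m$ be the modified Bessel functions. Let $\mathcal H$ be the span of the real and imaginary parts of $\na^\perp(I_m(r)e^{im\vartheta})$, $m\ge1$.

\begin{lemma}\label{lem:field}
Let $b^0(t)$ be a polynomial of degree $d$ with coefficients in $\mathcal H$. For $0<\delta\le1$ there are $f^\delta$ and $R^0$, smooth and supported in a fixed compact subset of $\mathcal A$, such that
\[
\B f^\delta=b^0\ \text{ in }B_\rho,\qquad \pt f^\delta-\delta\mathcal Lf^\delta=\delta\dv R^0 .
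\]
The field $R^0$ is independent of $\delta$, and $\|f^\delta\|_{C^k}\le C_k\delta^{-d}$ on $[0,T]$.
\end{lemma}

\begin{proof}
On functions $f(r)e^{im\vartheta}$, the operator $(1-\Delta)^{-1}$ acts as
\[
G_mf(r)=\int I_m(\min(r,r'))K_m(\max(r,r'))f(r')\,r'dr'.
\]
The operator $\mathcal L$ acts as $-im\mathcal L_m$, where $\mathcal L_mf=\Gamma f-\varsigma r^{-1}(\omega^0)'G_mf$. For $r<\rho$ we have
\[
G_m\mathcal L_m^jf(r)=I_m(r)\int f\,(\mathcal L_m^*)^jK_m\;r'dr',\qquad
\mathcal L_m^*g=\Gamma g-\varsigma G_m\big(r^{-1}(\omega^0)'g\big).
\]
For $r>2\rho$, the last term of $\mathcal L_m^*g$ is a constant multiple of $K_m$. By induction, $(\mathcal L_m^*)^jK_m=Q_j(r^{-2})K_m$ there, where $Q_j$ is a monic polynomial of degree $j$. These functions are linearly independent on $(2\rho,3\rho)$. So we can prescribe any finite number of the integrals above by choosing $f\in C_c^\infty(2\rho,3\rho)$.

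Write $b^0=\sum_{j\le d}t^jb_j/j!$. We obtain $f_j\in C_c^\infty(\mathcal A)$ such that, in $B_\rho$, $\B\mathcal L^if_j=0$ for $i<j$ and $\B\mathcal L^jf_j=b_j$. Set
\[
f^\delta=\sum_{0\le i\le j\le d}\delta^{i-j}\frac{t^i}{i!}\mathcal L^if_j .
\]
Then $\B f^\delta=b^0$ in $B_\rho$. Also $\pt f^\delta-\delta\mathcal Lf^\delta=-\delta\mathcal L\sum_jt^j\mathcal L^jf_j/j!$, which has the required form.
\end{proof}

\begin{lemma}\label{lem:runge}
Let $H$ be a finite union of open disks whose closures are disjoint and avoid the origin. If $\phi\in W^{1,2}(H)$ and $\Delta\phi=\phi$ in $H$, then $\na^\perp\phi$ lies in the closure of $\mathcal H$ in $L^2(H)$.
\end{lemma}

\begin{proof}
By truncating the Fourier--Bessel series in each disk, we may assume that $\phi$ solves the equation near slightly larger closed disks. We add a small disk about the origin, on which we put $\phi=0$. The union of these disks is compact and has connected complement. By the Runge theorem for $\Delta-1$ \cite{lax}, \cite{malgrange}, a solution near such a set is a uniform limit on it of entire solutions. Interior estimates give convergence of the gradients on $H$. We expand the entire solutions in the functions $I_{|m|}(r)e^{im\vartheta}$. The coefficient with $m=0$ is the value at the origin. It tends to zero and can be dropped.
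\end{proof}

\subsection{Proof of Proposition \ref{prop:transfer}}
The oscillations generate a mean magnetic field of their own, which we must take into account.

\smallskip\noindent\textbf{Step 1: The mean field.}
For $0\le\chi\le1$, let $S^{\chi,\beta}$ solve \eqref{cell} with datum $\chi S^*(0)$. Put
\[
E^{\chi,\beta}(t)=\av{S^{\chi,\beta}_\pm\,\W_\pm(S^{\chi,\beta})}.
\]
The two signs give the same vector, because $\U$ is skew-adjoint.

The drift $\beta$ drops out of all $H^k$ energy estimates. Hence the solutions are bounded in each $H^k$, uniformly in $\chi$ and $\beta$. Each derivative with respect to $(\chi,\beta)$ solves the linearized equation, forced by derivatives of lower order. By induction, all derivatives of $(\chi,\beta)\mapsto S^{\chi,\beta}(t)\in H^k$ are uniformly bounded for the norm $|\chi|+\|\beta\|_{L^1(0,t)}$. In particular, with $E^*=E^{1,\beta^*}$,
\begin{equation}\label{lip}
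\|S^{\chi,\beta}(t)-S^*(t)\|_\infty+|E^{\chi,\beta}(t)-E^*(t)|\le C\Big(1-\chi+\int_0^t|\beta-\beta^*|\Big).
\end{equation}

Let $H\Subset B_\rho$ be as in Lemma \ref{lem:runge}, let $\chi\in C_c^\infty(H;[0,1])$, and let $b^0$ be as in Lemma \ref{lem:field}. We solve
\begin{equation}\label{mean}
b=b^0+\B\dv\Xi,\qquad \Xi(t,x)=-\int_0^tE^{\chi(x),b(\cdot,x)}(t')\,dt'.
\end{equation}
The operator $\B\dv$ is bounded on each $W^{k,q}$, $1<q<\infty$, and $E$ is globally Lipschitz. So the Picard iterates converge in $C([0,T];L^2(H))$. The chain rule and the Gagliardo--Nirenberg inequalities give
\[
\|E^{\chi,b}(t)\|_{W^{k,4}(H)}\le C_k\Big(1+\sup_{t'\le t}\|b(t')\|_{W^{k,4}(H)}\Big).
\]
Here $C_1$ is independent of $b$, and $C_k$ depends on $b$ only through its supremum on $[0,T]\times H$. By Gr\"onwall's inequality, the iterates are bounded first in $W^{1,4}\subset L^\infty$ and then in every $W^{k,4}$. Thus $\Xi$ and $Z(t,x,y)=S^{\chi(x),b(\cdot,x)}(t,y)$ are smooth in space. They vanish for $x$ outside the support of $\chi$.

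\smallskip\noindent\textbf{Step 2: Choice of $H$, $\chi$ and $b^0$.}
Let $\zeta>0$. We take for $H$ a square packing of equal small disks, with $2\rho^2\le|H|\le\pi\rho^2$. On a disk of center $c$, the constant field $\beta^*(t)$ is close to
\[
\na^\perp\big(\beta_2^*\sinh(x_1-c_1)-\beta_1^*\sinh(x_2-c_2)\big),
\]
with an error that tends to zero uniformly with the radius. Lemma \ref{lem:runge} applies to this field. It also applies to $\B\dv\Xi^*$, where $\Xi^*=-\mathbf 1_H\int_0^tE^*$. After polynomial approximation in time, we can therefore arrange that
\[
\sup_{t\le T}\|b^0+\B\dv\Xi^*-\beta^*\|_{L^2(H)}\le\zeta,\qquad \|1-\chi\|_{L^2(H)}\le\zeta .
\]
From \eqref{lip}, \eqref{mean} and Gr\"onwall's inequality we get $\|b(t)-\beta^*(t)\|_{L^2(H)}\le C\zeta$. Using \eqref{lip} again,
\begin{equation}\label{close}
\int_H\|Z(T,x,\cdot)-S^*(T)\|_\infty^2\,dx\le C\zeta^2.
\end{equation}
The constant is independent of $H$, $\chi$ and $b^0$. We now fix all of these, with $\zeta$ small.

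\smallskip\noindent\textbf{Step 3: The approximate solution.}
Let $a=\eps^2$ and $y=x/\eps$. Then \eqref{visc} reads $\mathcal N(\sigma)=0$, with $M_\pm$ the identity and
\[
\mathcal V_\pm\sigma=\U\omega\pm\B_\eps F,\qquad \B_\eps=\varsigma\na^\perp(\eps^2-\Delta)^{-1}.
\]
The $L^q$ operator norm of $\na\mathcal V_\pm$ does not depend on $\eps$. Let $\delta=\eps^{1/(2d+1)}$ and $\Psi=\Delta_y^{-1}Z$, and put
\[
\tilde\sigma_\pm=[\pm\delta\omega^0+\eps f^\delta+\eps\dv_x\Xi]+\Delta[\Psi_\pm].
\]
We have $\B_\eps\Delta=-\varsigma\na^\perp+\eps^2\B_\eps$, and the kernel of $\eps^2\B_\eps$ has $L^1$ norm $C\eps$. Hence
\[
\mathcal V_\pm\tilde\sigma=\big[\eps^{-1}\delta u^0\pm\B(f^\delta+\dv_x\Xi)+\W_\pm(Z)\big]+O(\eps).
\]
In particular, $\|\tilde\sigma\|_{W^{2,\infty}}$ and $\|\na\mathcal V_\pm\tilde\sigma\|_\infty$ are bounded as $\eps\to0$.

The support of $\tilde\sigma$ lies in the two disjoint regions $x\in H$ and $x\in\mathcal A$. In the first, the velocity is $[\pm b+\W_\pm(Z)]+O(\eps)$. So \eqref{two} and \eqref{mean} give
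\[
\mathcal N(\tilde\sigma)_\pm=\dv\big([\pt\Xi+E^{\chi,b}]+O(\eps)\big)=\dv O(\eps).
\]
In the second, $\dv(\omega^0u^0)=0$ and Lemma \ref{lem:field} give
\[
\mathcal N(\tilde\sigma)_\pm=\eps[\pt f^\delta-\delta\mathcal Lf^\delta]+\dv O(\delta+\eps\delta^{-2d})=\dv O(\delta).
\]
All the remainders are supported in $|y|\le3\rho/\eps$. Thus $\|R\|_{W^{2,q}}\le C\delta\eps^{-2/q}$, which tends to zero if $q>4d+2$.

By Lemma \ref{lem:stab}, the solution with datum $\tau=\tilde\sigma(0)$ satisfies $\|\sigma-[Z]\|_\infty\to0$ on $[0,T]$. Returning to the variable $x$, we obtain
\[
\limsup_{\eps\to0}\|\tau\|_\infty\le\|S^*(0)\|_\infty,\qquad
\limsup_{\eps\to0}\|\tau\|_1\le\pi\rho^2\av{|S^*(0)|},
\]
and $\int_{B_\rho}|\sigma(T)|^p\to\int_H\av{|Z(T)|^p}\,dx$. By \eqref{close}, the last integral is as close as we wish to $|H|\av{|S^*(T)|^p}$. Since $|H|\ge2\rho^2$, the proposition follows from the choice of $S^*$ in Section \ref{sec:uniform}. \qed

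\section{Growth of profiles}\label{sec:growth}
\subsection{Extreme Prandtl numbers}
We prove Proposition \ref{prop:linear}. Take $\mu_t=\delta_0$ and $s(t)=2\int_0^t\gamma$, where $\int_0^T\gamma=0$. For $S_\pm=Z_\pm(t,Y\pm s(t)/2,y_1)$ the nonlinear terms in \eqref{prof} vanish. The coefficients $z_\pm$ of $\cos ky_1$ in $Z_\pm$ solve
\[
\pt z_\pm\pm\gamma\,\partial_Yz_\pm=-k^2(z_\pm+\kappa z_\mp).
\]
This system depends continuously on $\kappa\in[-1,1]$, and changing the sign of $z_-$ changes the sign of $\kappa$. So it suffices to treat $\kappa=-1$. By linearity, and since $\Theta$ is arbitrary, any absolute bound on $\|S(0)\|_\infty$ will do.

If $z_+(0)=z_-(0)=z^0$, Kac's representation \cite{kac} gives
\[
\tfrac12(z_++z_-)(T,Y)=\mathbb E\,z^0(Y-X),\qquad X=\int_0^T\gamma(t)\xi(t)\,dt.
\]
Here $\xi$ is the stationary Markov chain on $\{\pm1\}$ that changes sign at rate $k^2$.

Let $\gamma_0$ be smooth and supported in $(0,\frac13)\cup(\frac23,1)$, with integrals $-\frac12$ and $\frac12$ over these two intervals. Given numbers $d_1,\dots,d_n$, take a large integer $Q$ and put
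\[
k_j=Q^j,\qquad \gamma(t)=\sum_{i=1}^nd_ik_i^2\gamma_0(k_i^2t).
\]
Write $X=\sum X_i$ accordingly, and let $k=k_j$. For $i\ne j$,
\[
\mathbb EX_i^2=d_i^2\iint\gamma_0(t)\gamma_0(t')e^{-2(k_j/k_i)^2|t-t'|}\,dt\,dt'\to0\qquad\text{as }Q\to\infty,
\]
where we use $\int\gamma_0=0$ when $i>j$. With probability $1/(6e)$, the chain starts at $-1$ and has exactly one jump in $[0,k_j^{-2}]$, located in the middle third. In that event $X_j=d_j$. So for large $Q$ we have $|X-d_j|\le\frac18$ with probability at least $\frac1{20}$. A fixed fraction of the $j$th mode is thus displaced by about $d_j$.

Let $P=n+1$, and let $\chi\in C_c^\infty((-\frac12,\frac12);[0,1])$ equal $1$ on $[-\frac14,\frac14]$. If $p>2$, take
\[
Z_\pm(0)=\sum_{j=1}^n\chi(Y-j)\cos k_jy_1,\qquad d_j=-j.
\]
For $|Y|\le\frac18$, all $n$ modes of $Z(T)$ have size at least $\frac1{20}$. Hence $\av{|Z(T)|^p}\ge\av{|Z(T)|^2}^{p/2}\ge cn^{p/2}$ there.

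If $p<2$, take the Riesz product
\[
Z_\pm(0)=\chi(Y)\operatorname{Im}\prod_{j=1}^n(1+in^{-1/2}\cos k_jy_1),\qquad d_j=j.
\]
It has mean zero, is bounded by $\sqrt e$, and has coefficient $n^{-1/2}\chi$ at each $k_j$. Hence $\av{|Z(T)|^p}\ge cn^{-p/2}$ for $|Y-j|\le\frac18$, $1\le j\le n$.

In both cases $\avv{|S(T)|^p}\ge cn^{|p/2-1|}\avv{|S(0)|}$, and we take $n$ large. \qed

\subsection{A cascade at fixed Prandtl number}
We prove Proposition \ref{prop:cascade}. One scalar stirs the other to high frequency. Cross-diffusion then copies $n$ waves of different frequencies to one place, which multiplies the amplitude by about $\sqrt n$. The same operations build faster stirrers, and the process repeats. The idea of a configuration that builds a smaller and faster copy of itself is taken from Tao \cite{tao}.

\smallskip\noindent\textbf{Step 1: A discrete model.}
For $k\in\Z^2\setminus\{0\}$, identified with $-k$, put $\e_k=\cos(k\cdot y)$ and $f_k=2\av{f\e_k}$. A state consists of \emph{cells} $f^i$, $i\in\Z$, and \emph{registers} $r_k=(r_k^i)_{i\in\Z}$. The cells are smooth, even, mean-zero functions on $\T$, and the entries $r_k^i$ are real numbers. Only finitely many cells and entries are nonzero.

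A \emph{move} has a frequency $k$, a strength $|\theta|\le\frac12$, a shift $s\in\Z$ and a duration. During the move, every pair $(f,r)=(f^i,r_k^{i-s})$ solves
\begin{equation}\label{move}
\pt f+\theta r|k|^{-2}\{\e_k,f\}=\Delta f-\kappa\theta|k|^2r\,\e_k,\qquad
\dot r=-|k|^2(r+\kappa\theta f_k).
\end{equation}
Every other register obeys $\dot r_l=-|l|^2r_l$. We show in Step 4 that this model is a special case of \eqref{prof}.

Since $\av{\e_k\{\e_k,f\}}=0$, we have $\dot f_k=-|k|^2(f_k+\kappa\theta r)$. Solving the linear system for $(f_k,r)$ gives three rules, in which $c_0=e^{-1}\sinh(|\kappa|/2)$.
\begin{itemize}
\item \emph{Resting.} If $f_k=r=0$ initially, then $r$ stays zero and $f$ follows the heat equation.
\item \emph{Reading.} If $r=0$ initially, a move of duration $|k|^{-2}$ can produce any value $|r|\le c_0|f_k(0)|$, by the choice of $\theta$.
\item \emph{Writing.} Suppose that $k=(k_1,0)$, that $f$ depends only on $y_1$, and that $f_k=0$ initially. A move of duration $|k|^{-2}$ adds a term $\alpha\e_k$ to the heat evolution of $f$. Any $|\alpha|\le c_0|r(0)|$ can be obtained.
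\end{itemize}

\smallskip\noindent\textbf{Step 2: Stirring.}
Let $\Sigma=\{(1,0),(0,1),(1,1),(2,0)\}$. The next lemma adapts two known arguments to even functions. They are the generation of Hamiltonian flows by brackets of shears, as in \cite{bt}, and approximation by permutations of squares, as in \cite{bg}, \cite{kps}.

\begin{lemma}\label{lem:geo}
Let $g\ne0$ be an even trigonometric polynomial with $g(y_1+\pi,y_2)=-g(y)$, and let $l\in\Z^2\setminus\{0\}$. There is a finite composition $\Phi$ of flow maps of the fields $\na^\perp\e_k$, $k\in\Sigma$, such that $(g\circ\Phi^{-1})_l>\av{|g|}$.
\end{lemma}

\begin{proof}
Let $\mathfrak g$ be the set of smooth Hamiltonians whose flow maps are uniform limits of such compositions. By the Trotter product and commutator formulas, $\mathfrak g$ is a Lie algebra. It is closed in $C^\infty$. We have
\[
\{\e_k,\e_{k'}\}=\tfrac12\det(k,k')\,(\e_{k-k'}-\e_{k+k'}).
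\]
So, if $k,k'$ are not parallel and $\e_k,\e_{k'}\in\mathfrak g$, then $\e_{k+k'}\in\mathfrak g$ exactly when $\e_{k-k'}\in\mathfrak g$. Starting from $\Sigma$, we obtain $(1,-1)$, and then $(0,2)$, $(2,\pm1)$ and $(\pm1,2)$. This gives all frequencies with $|m|^2\le5$.

If $|m|^2>5$, choose $m'\equiv m\pmod 2$, not parallel to $m$, with $0<|m'|^2\le5$. The vectors $(m\pm m')/2$ are shorter than $m$, so $\e_m\in\mathfrak g$ by induction. Therefore $\mathfrak g$ contains all smooth even functions.

Divide $(0,\pi)\times(0,2\pi)$ into small equal squares, and consider the rectangle formed by two adjacent ones. Choose inside it a smooth, convex, centrally symmetric curve close to its boundary. The dilates of this curve all have the same period under the Hamiltonian given by the square of its gauge. After half a period they are rotated by $\pi$. We cut off this Hamiltonian near the curve and near the center, and extend it evenly to $\T$. The resulting map exchanges the two squares, and also their mirror images, outside a set of arbitrarily small measure.

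These exchanges generate all permutations of the squares. We order the averages of $g$ over the squares in the same way as those of $\e_l$, and refine the mesh. Then $(g\circ\Phi^{-1})_l$ approaches $2\int_0^1g^*\e_l^*$, where $*$ denotes the increasing rearrangement. Both rearrangements are odd about $\frac12$. Chebyshev's integral inequality on $(\frac12,1)$ shows that the limit is at least $2\av{|g|}\av{|\e_l|}=\frac4\pi\av{|g|}$.
\end{proof}

\begin{lemma}\label{lem:stir}
Fix $g,l$ as above and $K\ge1$, and let $A$ be large. Suppose that a cell equals $\alpha g$, with $A/K\le\alpha\le KA$. For each $k\in\Sigma$, fix a shift that pairs this cell with an entry of $r_k$ in $[A^{2/3}/K,KA^{2/3}]$. Then there are moves with these frequencies and shifts, of total duration $A^{-1/2}$, after which $f_l\ge\alpha\av{|g|}$. The four entries change by $O(A^{1/2})$.
\end{lemma}

\begin{proof}
Let $\Phi$ consist of the flows of $\na^\perp\e_{k_j}$ for times $t_j\in\R$, $1\le j\le N$. Give the $j$th move the duration $A^{-1/2}/N$ and the strength
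\[
\theta_j=Nt_j|k_j|^2A^{1/2}/r_{k_j}(0)=O(A^{-1/6}).
\]
The quantity $\av{f^2}+\frac12\sum_{k\in\Sigma}r_k^2$, formed with the four entries, does not increase. So $\dot r_k=O(A)$, and the entries change by $O(A^{1/2})=o(A^{2/3})$. In the time $t'=A^{1/2}t$, the function $h=f/\alpha$ solves
\[
\partial_{t'}h+(Nt_j+o(1))\{\e_{k_j},h\}=A^{-1/2}\Delta h+o(1)
\]
during the $j$th move. We compare it in $L^2$ with the smooth solution of the limiting transport equation. This gives $h(1)\to g\circ\Phi^{-1}$ as $A\to\infty$.
\end{proof}

We refer to this operation as \emph{stirring toward} $l$.

\smallskip\noindent\textbf{Step 3: One stage of the cascade.}
We say that a state has type $(\Lambda,A,L,D)$, where $1\le L\le D$, if all cells and entries vanish for $|i|>D$, and
\[
f^i=A\Lambda^2\cos3\Lambda y_1,\qquad r^i_{\Lambda k}=A^{2/3}\Lambda^2\quad(k\in\Sigma),\qquad\text{for }D-L<i\le D.
\]

\begin{lemma}\label{lem:stage}
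Let $\lambda\ge5$ be coprime to $6$. There are $A_*(\lambda)\ge1$ and an integer $m=n+4\le C(\kappa)\lambda^4$ with the following property. Suppose that a state has type $(\Lambda,A,L,D)$, that $A\ge A_*(\lambda)$, and that $m$ divides $L$. Suppose also that the registers with frequencies
\begin{equation}\label{fresh}
\lambda\Lambda k\quad(k\in\Sigma),\qquad(3^{j+1}\Lambda,0)\quad(1\le j\le n),\qquad(3\lambda\Lambda,0)
\end{equation}
vanish. Then moves with these frequencies and those of $\Lambda\Sigma$ lead to a state of type $(\lambda\Lambda,2A,L/m,7D)$. Their total duration depends only on $\kappa,\lambda,\Lambda,A$ and is at most $\Lambda^{-2}$. All shifts, and all indices of nonzero cells and entries, stay in $[-7D,7D]$.
\end{lemma}

\begin{proof}
We take $\Lambda=1$. For the general case, multiply frequencies by $\Lambda$, amplitudes by $\Lambda^2$ and durations by $\Lambda^{-2}$. The \emph{block at} $d$ is the set of indices $d-L/m<i\le d$. Put $d_b=D-L+bL/m$ and $l_j=(3^{j+1},0)$. We perform the following operations.
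\begin{enumerate}
\item For $b=1,\dots,4$, let $k$ be the $b$th element of $\Sigma$. Stir the block at $d_b$ toward $\lambda k$, with shift $d_b-D$. Read it into $r_{\lambda k}$, with shift $d_b-7D$.
\item For $j=1,\dots,n$, let $b=j+4$. Stir the block at $d_b$ toward $l_j$, with shift $d_b-D$. Read it into $r_{l_j}$ with shift $0$, and write with shift $5D-d_b$.
\item Stir the block at $5D$ toward $(3\lambda,0)$, with shift $4D$. Read at this frequency with shift $0$, and write with shift $2D$.
\end{enumerate}
For large $A$, the total duration is less than $1$.

A move acts on all indices at once, so we first check that the operations do not interfere. For each register, the shifts used are nondecreasing in time. For the registers of $\Sigma$, the first shift is at least $-D$. By the resting rule and induction, both members of each active pair $(f^i,r^{i-s})$ vanish for $i<-2D$. In particular, all entries with index below $-7D$ vanish.

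While the block at $d_b$ is treated, the following statements hold by induction.
\begin{itemize}
\item The cells with $d_b<i\le D$ equal $Ae^{-9t}\cos3y_1$.
\item The cells with $D<i\le5D$ are combinations of the modes $\e_{l_j}$ written so far.
\item The cells with $i>5D$ vanish, as do the entries $r_k^i$ with $k\in\Sigma$ and $i>D$.
\end{itemize}
Indeed, during stirring and reading, all pairs with $i>d_b$ are resting. After a reading in (2), the register is supported in $[-2D,d_b]$. During the writing that follows, the pairs with $d_b<i\le D$ or $i>5D$ are therefore resting. The writing rule applies to the pairs with $D<i\le5D$.

In the same way, the registers filled in (1) and the cells at the end of (3) vanish for $i>7D$. The block at $7D$ is zero until the last writing. Within each block named in (1)--(3), the cells are equal and are paired with equal entries, so they evolve identically while they are used. Every stirring uses the block at $D$ of the registers of $\Sigma$. These entries stay in $[e^{-5}A^{2/3},2A^{2/3}]$ for large $A$, so Lemma \ref{lem:stir} applies each time.

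We now choose the strengths. Each stirring in (1) and (2) produces a coefficient of size at least $e^{-9}A/2$. For large $A$ we have
\[
c_0e^{-9}A/2\ge e^{4\lambda^2}\lambda^2(2A)^{2/3}.
\]
So the readings in (1) can be chosen to leave exactly $\lambda^2(2A)^{2/3}$ in the block at $7D$ at the end of the stage.

After the $j$th writing in (2), the time left in (2) is at most $\frac14|l_j|^{-2}+nA^{-1/2}\le|l_j|^{-2}$. The mode $l_j$ thus decays by a factor of at most $e$. We can arrange that, at the end of (2), the block at $5D$ equals
\[
c_1Ag,\qquad g=\sum_{j=1}^n\cos3^{j+1}y_1,\qquad c_1=c_0^2e^{-10}/2.
\]
Here $\av{g^2}=n/2$ and $\av{g^4}\le\av{|\sum_je^{i3^{j+1}y_1}|^4}\le2n^2$. H\"older's inequality gives
\[
\av{|g|}\ge\av{g^2}^{3/2}\av{g^4}^{-1/2}\ge\sqrt n/4.
\]
So (3) can write any amplitude up to $c_0^2c_1A\sqrt n/4$ into the block at $7D$. With $n=\lceil(8\lambda^2/(c_0^2c_1))^2\rceil$, we can write $2A\lambda^2\cos3\lambda y_1$.
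\end{proof}

\smallskip\noindent\textbf{Step 4: Iteration.}
Let $A_0=A_*(5)$ and $A_j=2^jA_0$. Let $\lambda_j$ be the largest integer $\lambda\in[5,j+5]$, coprime to $6$, with $A_*(\lambda)\le A_j$. Then $\lambda_j\to\infty$. Put $\Lambda_j=\lambda_0\cdots\lambda_{j-1}$, and let $m_j$ be given by Lemma \ref{lem:stage}. Let $T_*\le\sum\Lambda_j^{-2}$ be the sum of the durations of all stages.

Fix $J\geq1$ and let $L_0=m_0\cdots m_{J-1}\le C^J\Lambda_J^4$. We start from the state of type $(1,A_0,L_0,L_0)$ in which everything not prescribed is zero. The numbers $\Lambda_j$ are distinct and coprime to $6$, so the frequencies \eqref{fresh} are new at each stage. We may therefore apply Lemma \ref{lem:stage} $J$ times. One cell then equals $A_J\Lambda_J^2\cos3\Lambda_Jy_1$. We take $\theta=0$ until time $T_*$. This takes at most $2\Lambda_J^{-2}$, so the final amplitude of the cell is at least $e^{-18}\Lambda_J^2$.

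We turn this evolution into a profile. It uses $R\le C(J+5)^5$ registers, which we number by $0\le q<R$. All indices and shifts are bounded by $D=7^JL_0$. Let $P=6DR\le C^J\Lambda_J^4$. For $|i|\le D$, and with $k$ the frequency of the $q$th register, put
\[
S_+=f^i\quad\text{for }Y\in(i,i+1),\qquad S_-=r_k^i\e_k\quad\text{for }Y-6Dq\in(i,i+1).
\]
Set $S_\pm=0$ elsewhere. A move $(k,\theta,s)$ corresponds to the control
\[
s(t)=6Dq-s,\qquad d\mu_t=(1+2\theta\e_k)\,dz/(4\pi^2).
\]
Convolution with this measure sends an even mean-zero function $f$ to $\theta f_k\e_k$. For the $q$th register, \eqref{prof} thus reduces to \eqref{move}, because $\{\e_k,\e_k\}=0$. The other registers are annihilated by the convolution and are paired with $S_+=0$, so they follow the heat equation.

Finally, we multiply the datum by a smooth $1$-periodic function $\chi(Y)\in[0,1]$ that vanishes near $\Z$ and equals $1$ on half of each period. The shifts are integers, so each class of $Y$ modulo $1$ evolves separately as a finite system. By the estimates \eqref{L2} and \eqref{Hk}, this system has global solutions that depend smoothly on the datum. We obtain a profile with $\|S(0)\|_\infty\le2A_0$, and it is unchanged where $\chi=1$. Hence
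\[
\avv{|S(T_*)|^p}\ge\frac{c_p\Lambda_J^{2p}}P\ge c_pC^{-J}\Lambda_J^{2p-4}.
\]
Since $\lambda_j\to\infty$, the right side tends to infinity with $J$ for every $p>2$. This proves Proposition \ref{prop:cascade}. \qed

\end{document}
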